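\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\qed}{\hfill$\square$}
\newcommand{\Ot}{\widetilde O}
\newcommand{\sT}{{\mathcal T}}
\newcommand{\bS}{{\bf S}}
\newcommand{\bw}{{\bf w}}
\newcommand{\bv}{{\bf v}}
\newcommand{\eps}{\epsilon}

\begin{document}
\title{Certifying Unknottedness in Nearly Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hass, Lagarias and Pippenger proved that the {\sc unknotting problem} and the
{\sc splitting problem} are in {\bf NP}. We show that both can be solved in
nondeterministic time $n(\log n)^{O(1)}$ for diagrams of size $n$. This is
optimal apart from the logarithmic factor. The certificate describes a normal
sphere, possibly of exponential area, without writing down its coordinates.
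We prove that these coordinates are generated by a nearly linear number of
additions, and that the matching equations and the Euler characteristic can be
deduced from those additions by a formal calculation of nearly linear length.
\end{abstract}

\section{Introduction}

This paper concerns the amount of work needed to check a proof that a knot is
trivial. Knots and links are given by diagrams. The size $n$ of a diagram is its
{\em crossing measure}: the number of crossings, plus the number of connected
pieces, minus one. We write $\Ot(n)$ for $n(\log n)^{O(1)}$.

\begin{tabbing}
{\em Problem:} UNKNOTTING PROBLEM\\
{\em Instance:} A link diagram ${\cal D}$.\\
{\em Question:} Does ${\cal D}$ depict a single unknotted curve?
\end{tabbing}

Hass, Lagarias and Pippenger \cite{HLP} placed this problem in {\bf NP}. Their
certificate lists the coordinates of a normal disk, which are $O(n)$ integers
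of $O(n)$ bits each. Their verification includes a rank computation of roughly
cubic cost. Our main result lowers the exponent to one.

\begin{theorem}\label{knot}
The {\sc unknotting problem} is in ${\bf NTIME}(\Ot(n))$. That is, unknot
diagrams have certificates of length $\Ot(n)$ which a deterministic multitape
Turing machine checks in time $\Ot(n)$.
\end{theorem}

The exponent cannot be lowered further. Take a connected sum of trefoil
diagrams, with one crossing changed in each summand. This is an unknot diagram
in which any one of $n/3$ crossing changes produces a trefoil, and a verifier
must inspect all of these crossings.

We deduce Theorem~\ref{knot} from the corresponding result for links.

\begin{tabbing}
{\em Problem:} SPLITTING PROBLEM\\
{\em Instance:} A link diagram ${\cal D}$.\\
{\em Question:} Does some sphere miss the link and separate two of its components?
\end{tabbing}

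\begin{theorem}\label{link}
The {\sc splitting problem} is in ${\bf NTIME}(\Ot(n))$.
\end{theorem}

A nondeterministic computation of length $T$ is described by a propositional
formula of size $\Ot(T)$ \cite{Cook}. This gives the following.

\begin{corollary}
Each of the two problems reduces to the satisfiability of a single Boolean
formula of size $\Ot(n)$.
\end{corollary}

The obstacle to these results is arithmetic. Surfaces of exponential size
cannot be avoided \cite{HST}, so merely reading the coordinates may take
quadratic time. A vertex surface can be named with $O(n)$ bits by listing its
nonzero coordinate positions, but the verifier must then recover the numbers.
Our verifier never computes them. It checks a short proof that suitable numbers
exist.

Section~\ref{par} establishes two geometric properties of a vertex normal
sphere. Its regions of parallelism are simply connected, and a thick bundle of
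parallel sheets cannot return to itself with a very small nonzero displacement.
Section~\ref{crit} replaces the rank computation by a graph search.
Sections~\ref{scales} and~\ref{schemes} use the two properties to generate the
coordinates one scale at a time. There can be linearly many scales, but each
tetrahedron causes work at only $O(\log n)$ of them.

\section{Historical Background}

Haken \cite{Haken} decided unknottedness by means of normal surfaces. Jaco and
Tollefson \cite{JT} showed that the relevant disks and spheres occur on extreme
rays of the cone of solutions. Hass, Lagarias and Pippenger bounded the size of
such surfaces, and certified their connectedness by linear algebra. Agol, Hass
and Thurston \cite{AHT} later counted the components of any normal surface in
polynomial time.

Lackenby \cite{L15} found a different certificate, consisting of at most
$(236n)^{11}$ Reidemeister moves, and obtained polynomial bounds of this kind
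for every fixed link type \cite{L26a}. Knottedness is also in {\bf NP}. This was
proved by Kuperberg \cite{Kup} under the generalized Riemann hypothesis, and by
Lackenby \cite{L21} unconditionally. On the deterministic side, Lackenby has
announced a quasi-polynomial algorithm; see \cite{L26b} for his method of
hierarchies. A preprint of Musick \cite{Mus} claims a polynomial algorithm, with
a certificate of linear size. Theorem~\ref{knot} bounds the time of
verification, and would not follow from such an algorithm unless its running
time were nearly linear. We know of no earlier subquadratic bound on the
nondeterministic time for either problem.

Several of our tools come from the theory of word equations, which Schaefer,
Sedgwick and \v{S}tefankovi\v{c} \cite{SSS} applied to normal curves and
surfaces. Plandowski and Rytter \cite{PR} compressed solutions by observing that
every factor has an occurrence at a junction between variables. Parsing a
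solution at successive scales, while removing letters from the ends of the
variables, is the idea of Je\.z's recompression \cite{Jez}. Our parsing rule
uses random local minima, as in \cite{SWA} and \cite{KK}. Grouping the scales
into dyadic ranges is a device from offline dynamic graph algorithms \cite{Epp}.
Applied directly, compression has a cost for every variable at every scale,
which is again quadratic. The saving here comes from the topology of the sphere.

\section{Normal Surfaces}\label{ns}

Let $\sT$ be a simplicial triangulation of $\bS^3$ with $t$ tetrahedra. A normal
surface meets each tetrahedron in triangles and quadrilaterals of seven possible
types, and its {\em coordinates} count the disks of each type. The {\em matching
equations} say that the two tetrahedra at a face induce equally many arcs of
each type. By Haken's theorem, a nonnegative integer solution using at most one
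quadrilateral type per tetrahedron determines a closed embedded normal surface,
uniquely up to normal isotopy. Its Euler characteristic $\chi$ is linear in the
coordinates. We also use the following results.

\begin{theorem}\label{known}
\begin{enumerate}
\item[(1)] {\rm\cite[Section 7]{HLP}} From a diagram of size $n$ one can
construct in time $\Ot(n)$ a triangulation $\sT$ of $\bS^3$ with $t=O(n)$, in
which the link $L$ and its exterior are subcomplexes.
\item[(2)] {\rm\cite[Theorem 5.2]{JT}; see \cite[Section 5]{HLP}.} If $L$ is
split, then two of its components are separated by a normal sphere $S$ in the
exterior, whose coordinate vector $\bw$ spans an extreme ray of the cone of
nonnegative solutions.
\end{enumerate}
\end{theorem}

In what follows $S$ denotes such a sphere. Closed surfaces in $\bS^3$ are
two-sided, so $\bw=k\bw'$ would make $S$ a union of $k$ parallel surfaces. Thus
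$\bw$ is primitive. If $\bv$ is a solution with support contained in that of
$\bw$, then $\bw\pm\delta\bv$ lies in the cone for small $\delta$. Hence:
\begin{itemize}
\item[(V)] Every integer solution of the matching equations with support
contained in that of $\bw$ is an integer multiple of $\bw$.
\end{itemize}

The {\em cells} of $S$ are its points on edges, its arcs in faces and its disks
in tetrahedra. A {\em stack} $X$ consists of all the cells of one type, together
with a transverse direction, which orders them. Here the type of a point is its
edge. Each type gives two stacks, possibly empty, and $|X|$ is the number of
cells. From now on a cell carries the direction of its stack. These directed
cells form a complex $\Sigma$ consisting of two copies of $S$.

Write $x+j$ for the cell $j$ places after $x$ in its stack, if there is one.
The {\em depth} of $x$ is the largest $r$ for which both $x+r$ and $x-r$ exist.
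The cells of depth at least $r$ form a subcomplex $\Sigma_r$. For $|j|\le r$,
the shift $x\mapsto x+j$ embeds $\Sigma_r$ in $\Sigma_{r-|j|}$.

Given a stack $X$ of points and a face containing its edge, the arcs leaving
these points in that face form a stack $Y$ followed by a stack $Z$. Likewise,
the disks of a tetrahedron that are incident to a stack $X$ of arcs form two
consecutive stacks $Y,Z$. In either case we call
$$X=YZ$$
a {\em stack equation}. There are $O(t)$ of these. The {\em junction} is the
place in $X$ where $Y$ ends and $Z$ begins. To {\em transport} a cell across the
equation is to pass from a cell of $X$ to the incident cell of $Y$ or $Z$, or
back. Since $S$ is connected:
\begin{itemize}
\item[(T)] A nonempty set of cells that is closed under transport contains a
cell of depth $0$.
\end{itemize}

Finally, consider a directed edge of a tetrahedron. Its stack $E$ meets a
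triangle stack $U$, a possibly empty quadrilateral stack $Q$, and a triangle
stack $V$, in that order. Omitting some empty factors, the two faces at the edge
give the equations
\begin{equation}\label{corner}
E=AB,\quad A=UQ,\quad B=V;\qquad E=A'B',\quad A'=U,\quad B'=QV.
\end{equation}

\section{Parallelism in a Vertex Sphere}\label{par}

A {\em gap} is the closed region of an edge, face or tetrahedron between
consecutive cells of one type. The gaps form an interval bundle over a
2-complex $\Gamma$. The first lemma is close to the description of vertex
spheres by exchange annuli in \cite[Section 4]{JT}.

\begin{lemma}\label{disk}
The components of $\Gamma$ are simply connected. So are the components of
$\Sigma_r$ for $r\ge1$, and their regular neighborhoods in $\Sigma$ are disks.
\end{lemma}

\paragraph{Proof.}
Over a simple cycle of $\Gamma$ lies a band, properly embedded in one of the two
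balls bounded by $S$. It must be an annulus. Its boundary curves bound disjoint
disks $\Delta,\Delta'$ in $S$, and it cuts off a part $W$ of the ball with
$W\cap S=\Delta\cup\Delta'$. The two disks have parallel boundaries and leave
them on the same side. The difference of their coordinate vectors therefore
satisfies the matching equations. It has smaller $\ell^1$ norm than $\bw$, so it
is zero by (V).

As we pass through the disks of one type in a tetrahedron, we enter or leave $W$
at each disk of $\Delta\cup\Delta'$, hence an even number of times. So the
regions of the tetrahedron other than gaps lie all inside $W$ or all outside.
They include the regions at its vertices. As $\sT$ is connected and has a vertex
on the other side of $S$, they lie outside $W$ in every tetrahedron. Thus each
normal disk of $\Delta$ bounds a gap in $W$, and $\Delta$ contracts the cycle
in $\Gamma$.

The directed cells that have a successor form a double cover of $\Gamma$, which
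we now know to be trivial. So each component $G$ of this cover is simply
connected. Moreover $G$ and $G+1$ are disjoint in $S$, being the two ends of a
product bundle on one side of $S$.

Let $c$ be a simple cycle in $\Sigma_r$. For $-r\le j<r$, the cycle $c+j$ bounds
a disk $\Delta_j$ in such a component $G$. The disks $\Delta_j$ and $\Delta_j+1$
are disjoint in $S$, so each contains fewer than half of its normal disks. Only
one side of a curve has this property, whence $\Delta_j+1=\Delta_{j+1}$ for
$j<r-1$. Therefore $\Delta_0\subset\Sigma_r$. Finally, $\Sigma_r$ omits a cell of
each copy of $S$, which gives the last assertion.\qed

\medskip
The second lemma bounds what is called, for word equations, the exponent of
periodicity. For general equations that exponent can be exponential \cite{KP}.
Lackenby \cite{L15} also uses returns of parallel sheets to produce a forbidden
summand. Our argument rests on the following form of Brouwer's translation
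lemma; see \cite{Brown} or \cite[Section 1]{Franks}.
\begin{itemize}
\item[(B)] Let $f$ be an orientation-preserving homeomorphism of the plane with
no fixed point. If a path-connected set $F$ is {\em free}, meaning that
$F\cap f(F)=\emptyset$, then $F\cap f^k(F)=\emptyset$ for all $k\ne0$.
\end{itemize}

\begin{lemma}\label{return}
There is an absolute constant $C$ such that, if $b\ge1$ and the cells $x$ and
$x+b$ lie in the same component of $\Sigma_r$, then $r\le Ct^2b$.
\end{lemma}

\paragraph{Proof.}
Let $C$ be large, and take a counterexample with $b$ least. We may assume that
$x$ is a point.

{\em Step 1: a component with a definite period.}
Shifting a path from $x$ to $x+b$ shows that, for $s\le7b$ and $|j|\le r-8b$,
the component of $\Sigma_s$ containing $x+j$ depends only on $j$ modulo $b$.
Start with $g=b$ and $s=7b$. Suppose that two residues $0\le j<j'<g$ give the
same component. Shift a path joining them by all amounts up to $g/2$ in either
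direction. This shows that in $\Sigma_{s-\lfloor g/2\rfloor}$ the component
depends only on the residue modulo $\gcd(g,j'-j)$. Replace $s$ and $g$
accordingly. Since $g$ at least halves each time, we end with $g\mid b$ and
$6b\le s\le7b$ such that the residues modulo $g$ give $g$ distinct components.

Call a point of $\Sigma_s$ {\em interior} if all incident arcs and disks lie in
$\Sigma_s$, and a {\em boundary point} otherwise. Only $O(ts)$ cells have depth
less than $s$. So one of our components, $D$, has $N=O(ts/g)$ boundary points.
Shifting $x$ by less than $g$, assume that $x\in D$.

{\em Step 2: a homeomorphism of the plane.}
Let $D'$ and $D''$ be the components of $\Sigma_{s-2g}$ and $\Sigma_{s-4g}$
containing $D$. The shift $\tau$ by $2g$ embeds $D''$ in the same copy of $S$,
has no fixed point, and maps $D'$ into $D''$. Shifts respect the cyclic
arrangement of the faces around an edge of $\sT$, so they extend to regular
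neighborhoods. The shift by $g$ has the same effect on orientation at $x$ as at
$x+g$, since both lie in $D$. Thus $\tau$ preserves orientation.

By Lemma~\ref{disk} and the Schoenflies theorem, $\tau$ extends to an
orientation-preserving homeomorphism of the sphere. Delete its fixed set, which
is nonempty. The component containing $D''$ is invariant, and its universal
cover is a plane. Lift the simply connected set $D''$ to this plane, and choose
the lift $f$ of the homeomorphism that sends $x$ to $x+2g$. Then (B) applies to
$f$, and $f=\tau$ on $D'$.

There is a path of depth at least $r-2b$ from $x$ to $x+2b=f^{b/g}(x)$. By (B)
it is not free. Within it choose a shortest path $\beta$ from some point $y$ to
$y+2g$. If $2g\le b/2$, then $\beta$ gives a smaller counterexample. So $g>b/4$
and $N=O(t)$. Let $T_0$ be $\beta$ without its last point and last arc. It is
free, by the choice of $\beta$. The sets $T_k=f^k(T_0)$, which we call
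{\em turns}, are therefore disjoint. For $0\le k\le(r-9b)/2g$ they lie in $D$,
along the line $\ell=\bigcup f^k(\beta)$.

{\em Step 3: free sets can be enlarged.}
Let $F$ be a nonempty, connected, free subgraph of $D$ whose points are all
interior. We claim that an adjacent point can be added while keeping $F$ free.
Otherwise every neighbor of $F$ lies in $F\cup\tau F\cup\tau^{-1}F$.

For a disk stack $X$ and a corner $\kappa$ of its type, let $m(X,\kappa)$ count
the disks whose $\kappa$-corner is in $F$. Let $\kappa'$ be an adjacent corner.
Each disk counted can be shifted by $0$ or $\pm2g$ to one whose $\kappa'$-corner
is in $F$. This assignment is injective, because $F$ misses $f(F)$ and $f^2(F)$.
So $m(X,\kappa)$ is independent of $\kappa$. Counting the arcs of a stack that
have a specified endpoint in $F$ shows that these numbers satisfy the matching
equations. Add the numbers for the two directions of each type. The result is a
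nonzero solution. It is strictly smaller than $\bw$, since $D$ lies in one copy
of $S$ and contains no outermost disk. This contradicts (V) and proves the claim.
Repeating it, we can enlarge $F$ until it acquires a boundary point.

{\em Step 4: counting turns.}
We show that at most $2N$ consecutive turns consist of interior points of $D$.
Extend such a sequence along $\ell$ in both directions to the first boundary
points. These exist because stacks are finite. The resulting arc, continued to
the edge of a regular neighborhood of $D$, divides that disk into a left and a
right side.

We go through the turns in order. At the turn $T_k$ we maintain a path in $D$ on
each side, initially empty, which meets $\ell$ only in its starting point on
$T_k$. The union of $T_k$ and the two paths will be free. To reach the next turn,
apply $\tau$, and cut off each path at its first boundary point if it has one.
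If neither has one, enlarge the union by Step 3 until it has a boundary point.
By (B), the enlarged set meets no other turn. It contains a path from the current
turn to the new boundary point, lying on one side, and this replaces the path on
that side. Call a path ending at a boundary point an {\em exit}. Every turn
produces an exit.

Let $\alpha$ and $\alpha'$ be successive exits on one side, produced $k$ turns
apart. Then $\alpha'$ and $f^k(\alpha)$ lie in a common connected free set. This
is either $f^k(\alpha)$ itself or the enlarged set. By (B), $\alpha$ and
$\alpha'$ are disjoint. The exits on one side are arcs across a disk, and their
starting points occur in order along $\ell$. So each separates its predecessor
from its successor, and they are pairwise disjoint. Each side thus has at most
$N$ exits, as required.

At most $N$ turns contain a boundary point. Hence
$(r-9b)/2g\le(N+1)(2N+1)=O(t^2)$, a contradiction when $C$ is large.\qed

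\section{Splittability Criterion}\label{crit}

Call a set $\sigma$ of disk types {\em admissible} if no type meets $L$, each
tetrahedron has at most one quadrilateral type, and the two tetrahedra at each
face induce the same set of arc types. Cut each tetrahedron along one disk of
each type in $\sigma$, and each face along one arc of each induced type. A region
of a face determines a region of each adjacent tetrahedron; when the disks induce
two parallel arcs, we ignore the strip between them. Let $G(\sigma)$ be the graph
whose nodes are the regions of tetrahedra and whose edges are the regions of
faces. It has size $O(t)$. The regions at a vertex of $\sT$ all lie in one
component, and we say that this component contains the vertex.

\begin{lemma}\label{criterion}
The link $L$ is split if and only if there is an admissible $\sigma$ such that
\begin{enumerate}
\item[(1)] $G(\sigma)$ has exactly two components, each containing a vertex of
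$L$;
\item[(2)] the matching equations have a nonnegative integer solution, supported
in $\sigma$, with $\chi>0$.
\end{enumerate}
If $L$ is split, the support of $\bw$ is such a set.
\end{lemma}

\paragraph{Proof.}
Assume (1) and (2). Let $z$ be a solution modulo 2 supported in $\sigma$. Its
edge weights form a cocycle on $\bS^3$, so they are the differences of a coloring
of the vertices by ${\mathbb Z}/2$. Extend the coloring to the regions of each
tetrahedron, changing color across a disk by the corresponding coordinate of $z$.
By the matching equations, the color is constant on components of $G(\sigma)$.
Hence there is at most one nonzero $z$, and it gives the two components different
colors.

The rank of an integer matrix is at least its rank modulo 2. So the solutions
supported in $\sigma$ are the multiples of one primitive nonnegative vector. Its
surface is connected and has $\chi>0$, so it is a sphere. The vector is nonzero
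modulo 2, so this sphere separates two vertices of $L$. It misses $L$, which is
therefore split.

Conversely, let $\sigma$ be the support of $\bw$. Condition (2) holds. The
components of $G(\sigma)$ correspond to those of the complement in $\bS^3$ of $S$
and all the gaps. By Lemma~\ref{disk}, each component of the union of the gaps
has a regular neighborhood $D^2\times I$ in its side of $S$. The frontier
$\partial D^2\times I$ is connected, so removing this neighborhood does not
disconnect that side. This gives (1).\qed

\section{Parsing the Stacks}\label{scales}

It remains to certify condition (2) for the sphere $S$. We may assume that $t$
exceeds a suitable absolute constant.

For each {\em level} $h\ge0$ put $R_h=1000^h$, written $R$ when the level is
understood. A stack is {\em long} at this level if $|X|\ge100R$, {\em tiny} if
$|X|\le R/t^4$, and {\em medium} otherwise. A tetrahedron is {\em busy} if one of
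its stacks of points, arcs or disks is medium, and {\em idle} otherwise. Let
$b_h$ be the number of busy tetrahedra. A stack is medium at $O(\log t)$ levels,
so
\begin{equation}\label{busy}
\sum_h b_h=O(t\log t).
\end{equation}
A long stack cannot become tiny in one step. Thus a tetrahedron that is idle at
two consecutive levels has the same long stacks at both.

\subsection*{Ends and cusps}

Fix a level. A long stack $X$ has an initial end $X^-$ and a final end $X^+$.
For an equation $X=YZ$, {\em tie} $X^-$ to $Y^-$ if $Y$ is long, and to $Z^-$ if
$Y$ is tiny and $Z$ is long. Tie $X^+$ in the symmetric way. A {\em cluster} is a
connected component of the graph of ends and ties.

In each cluster choose a cell at distance between $3R$ and $4R$ from one of the
ends, and transport it along a spanning tree of ties. A step changes its distance
from the end by at most $R/t^4$, so these distances stay between $2R$ and $5R$.
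Going around the cycle formed by any further tie displaces the cell by
$O(R/t^3)$. By Lemma~\ref{return} this displacement is zero. We obtain for each
end $\eps$ a cell $a_h(\eps)$, its {\em anchor}, and every tie matches anchors.
The {\em core} of a long stack is the closed interval between its two anchors.
The initial choices will be restricted below.

A {\em cusp} is an equation $X=YZ$ with $Y$ and $Z$ long. Its {\em inner ends}
are $Y^+$ and $Z^-$, and its {\em span} is the interval of $X$ between their
anchors. In an idle tetrahedron, with the notation of (\ref{corner}), a cusp
$E=AB$ is {\em adjacent} to the cusp $B'=QV$ if $Q$ is long, and to the cusp
$E=A'B'$ if $Q$ is tiny. Symmetrically, a cusp $E=A'B'$ is adjacent to $A=UQ$ if
$Q$ is long. Corresponding inner ends of adjacent cusps are joined by ties in
that tetrahedron, so their spans agree up to transport.

A cusp has exactly two neighbors unless it lies in a busy tetrahedron. The cusps
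therefore fall into $O(b_h)$ paths, together with cycles, which we call
{\em loops}. There may be many loops. The next lemma shows that each bounds an
analogue of a disk of contact \cite{FO}.

\begin{lemma}\label{seam}
For each loop $\Lambda$ there is a component $\Delta_\Lambda$ of $\Sigma_R$ with
the following properties.
\begin{enumerate}
\item[(1)] Its cells have depth at least $90R$. For each cusp $J$ of $\Lambda$
it contains a cell $z_J$ at distance less than $R$ from the junction. These
cells agree up to transport for adjacent cusps.
\item[(2)] If a cell of $\Delta_\Lambda$ is within $80R$ of the junction of an
equation $J$, then $J\in\Lambda$ and the cell is $z_J$.
\item[(3)] Distinct cells of $\bigcup_\Lambda\Delta_\Lambda$ in one stack are
more than $20R$ apart.
\end{enumerate}
\end{lemma}

\paragraph{Proof.}
Transport a cell next to one junction around $\Lambda$. It stays within
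$O(R/t^3)$ of the junctions and has depth at least $90R$. By Lemma~\ref{return}
it returns to itself. This defines the cells $z_J$. Let $\Delta_\Lambda$ be their
component in $\Sigma_{90R}$.

Transport across $J$ takes $z_J$ to a cell of depth less than $R$. Follow the
boundary of a regular neighborhood of $\Delta_\Lambda$ from such an incidence. At
a cusp $E=AB$ it crosses an arc leaving $z_J$ and enters a tetrahedron. If $Q$ is
tiny, the next arc at $z_J$ is also outside $\Delta_\Lambda$, and the boundary
crosses it at the cusp $E=A'B'$. If $Q$ is long, that arc is in $\Delta_\Lambda$,
and the boundary runs beside it at the cusp $B'=QV$. Thus the boundary follows
$\Lambda$ and closes up. By Lemma~\ref{disk} there is no other boundary curve. So
these are the only transports that leave $\Delta_\Lambda$. This proves (1) and
(2), and shows that $\Delta_\Lambda$ is a component of $\Sigma_R$.

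For (3), let $z,z'$ be within $20R$ of each other. Move $z$ through its component
to some $z_J$. The cell $z'$ moves in parallel, with depth at least $70R$, and so
stays in its own component. It arrives within $80R$ of the junction of $J$. By
(2) it arrives at $z_J$, so $z=z'$.\qed

\begin{lemma}\label{cluster}
Every cluster contains an end of a stack in a busy tetrahedron. Consequently
there are $O(b_h)$ clusters at level $h$, and only $O(t\log t)$ levels have a
long stack.
\end{lemma}

\paragraph{Proof.}
Suppose that a cluster has no such end. Then every cusp with an inner end in the
cluster belongs to a loop $\Lambda$. The anchor of this end is $z_J+d$, where
$|d|\le6R$ and $d$ is the same for all $J\in\Lambda$. Take the anchors of the
cluster, together with these shifted sets $\Delta_\Lambda+d$.

Transport of an anchor follows a tie or enters one of the shifted sets. By
Lemma~\ref{seam}(2), transport from a shifted set stays in it or arrives at an
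anchor of the cluster. Our set is therefore closed under transport. All its cells
have positive depth, contrary to (T). The bound on levels follows from
(\ref{busy}).\qed

\subsection*{Marks and blocks}

We now divide the cores into blocks, by induction on the level. At level $h$ we
shall choose a set $P_h$ which is a union of components of $\Sigma_R$, and which
meets every interval of $R$ consecutive cells of $\Sigma_R$ in a stack. Given
$P_h$, we proceed as follows.

Choose the anchors in $P_h$. Transport the span of each loop $\Lambda$ over all
of $\Delta_\Lambda$, and call the resulting intervals {\em seams}. Their endpoints
lie in $P_h$, and by Lemma~\ref{seam}(3) they are disjoint. The {\em marks} of
level $h$ are the cells of $P_h$ that lie in cores and not strictly inside seams.
A {\em block} runs from one mark up to the next. Its length is the difference of
their positions, and is at most $12R$. Every seam is a block. The set $P_h$ will
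consist of marks of level $h-1$, so a block of level $h\ge1$ is a concatenation
of blocks of level $h-1$, its {\em children}.

Each block has a {\em name}. A seam of $\Lambda$ has the name $(\Lambda,h)$. Any
other block is named by the sequence of names of its children, or by its length
if $h=0$. We have:
\begin{itemize}
\item[(L)] Transport from an interval in one core to an interval in another
preserves marks, blocks and names.
\end{itemize}
Indeed, such a transport preserves $P_h$. By Lemma~\ref{seam}(2), it carries
seams to seams, except at a cusp of the seam's own loop. There the interior of
the seam lies outside the cores of both factors. The assertion about names
follows by induction. In particular, blocks with the same name have the same
sequence of names of children.

\begin{lemma}\label{parse}
The sets $P_h$ can be chosen so that:
\begin{enumerate}
\item[(1)] any $R_h$ consecutive cells meet $O(t^2\log t)$ blocks of level $h$,
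with $O(\log t)$ different names;
\item[(2)] the blocks of level $h$ other than seams have $O(b_h\log t)$ different
names in all.
\end{enumerate}
\end{lemma}

\paragraph{Proof.}
Take $P_0=\Sigma_1$. For $h\ge1$ put $s=R/10=100R_{h-1}$. Give each cell of
$\Sigma_s$ a symbol. The symbol is blank unless the cell is a mark of level
$h-1$. In that case it records the component of $\Sigma_s$ containing the cell,
and the name of the block beginning there. By (L), symbols are constant on
components of $\Sigma_s$. The {\em pattern} of a mark $x$ is the word of $2s$
symbols beginning at $x$.

Order the patterns uniformly at random. Put a mark $x$ of depth at least $R$ into
$P_h$ if no mark in $[x-s,x]$ has a smaller pattern, or if no mark in $[x,x+s]$
does. This condition is constant on components of $\Sigma_R$. Among any $2s+1$
consecutive cells of $\Sigma_R$, a mark with least pattern is selected. So $P_h$
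has the two properties required above.

Consider an interval $I$ of at most $s$ cells of $\Sigma_R$. By induction it has
at most $t^3$ marks of level $h-1$. A selected pattern is a record minimum when
$I$ is read from the left or from the right. In one such reading, the $i$-th new
pattern is a record with probability $1/i$, independently of the others. So, for
a suitable absolute constant $c$, more than $c\log t$ patterns are selected in
$I$ with probability at most $t^{-2}$. By (T), we can transport $I$ inside
$\Sigma_R$ until it lies within $2R$ of a junction. These neighborhoods of
junctions are covered by $O(t)$ intervals of length $s$. Hence some ordering
selects $O(\log t)$ patterns in every $I$. Fix that ordering.

Marks with the same pattern lie in the same component of $\Sigma_s$. By
Lemma~\ref{return}, each pattern occurs $O(t^2)$ times in $I$. This bounds the
number of blocks.

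By the periodicity lemma \cite{FW}, the occurrences in $I$ of a fixed pattern
form an arithmetic progression. Those selected by the condition on $[x-s,x]$ are
consecutive terms of the progression. Between two of these consecutive terms
nothing else is selected, since any mark there has a smaller pattern within
distance $s$ on both sides. The intervals between them therefore have the same
sequence of names of children. The same holds for the condition on $[x,x+s]$.
Thus $P_h\cap I$ is a union of $O(\log t)$ progressions, each contributing at most
two names. Seams contribute $O(1)$ more. This proves (1).

For (2), transport a block between cores. By (T), some copy of it cannot be
transported into a core across some equation $X=YZ$. If the equation lies in a
busy tetrahedron, this copy is within $O(R)$ of the junction or of an end, and
(1) applies. Otherwise neither factor is medium. If one factor is tiny, the core
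of the other agrees with that of $X$, and there is no obstruction. So the equation
is a cusp, and the copy lies in its span. If the cusp is on a loop, the block is a
seam. The remaining cusps form $O(b_h)$ paths, and by (L) the span has the same
names all along a path.\qed

\section{Addition Schemes}\label{schemes}

An {\em addition scheme} has two parts. The first is a list of variables
$u_0,u_1,\dots$, in which $u_0$ has the value 1 and every other variable has a
{\em definition}
$$u_i=\sum_{j<i}c_{ij}u_j$$
with nonnegative integer coefficients. Zero terms are omitted. The second part is
a list of linear identities in the variables. Each is exhibited as an integer
combination of definitions and earlier identities, equal to it term by term. The
{\em size} of the scheme is its length in bits, with every definition or identity
written out in full each time it is used.

A scheme of size $m$ can be checked in time $\Ot(m)$ by sorting and collecting
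terms. The check shows that the variables have nonnegative integer values
satisfying all the identities. It does not evaluate them.

Let $e(X)$ be $-1$ for a stack of arcs and $+1$ for a stack of points or disks.

\begin{theorem}\label{scheme}
For the sphere $S$ there is an addition scheme of size $\Ot(t)$ with a variable
$\|X\|$ of value $|X|$ for every stack $X$. It contains the identities
$\|X\|=\|Y\|+\|Z\|$ for all stack equations $X=YZ$, and the identity
\begin{equation}\label{euler}
\sum_X e(X)\|X\|=4u_0.
\end{equation}
For an empty stack, $\|X\|$ is defined by the empty sum.
\end{theorem}

\paragraph{Proof.}
Call an expression or derivation {\em short} if its size is $(\log t)^{O(1)}$.
A name $\nu$ will have a variable $[\nu]$, whose value is the length of its
blocks. For marks $x\le x'$ of level $h$ in a core, let $\langle x,x'\rangle_h$ be
the sum of the variables of the blocks between them. By Lemma~\ref{parse}(1),
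this expression is short when $x'-x=O(R_{h+1})$. By (L), transport between cores
leaves it unchanged.

\medskip\noindent
{\em Step 1: variables for the motion of anchors.}
A {\em dyadic range} of levels has the form $I=[h,h']$ with $h=i2^k$ and
$h'=(i+1)2^k$. By Lemma~\ref{cluster}, only $O(\log t)$ values of $k$ are needed.
An {\em $I$-cluster} is a class of ends of stacks that are long at level $h'$,
under the ties present at every level of $I$. Introduce one variable for each
$I$-cluster, and denote it by $y(I,\eps)$ for every end $\eps$ in that class. Its
value is the distance from $a_h(\eps)$ to $a_{h'}(\eps)$.

If $h'=h+1$, define it as the sum of the variables of the level $h$ blocks between
these two anchors. By (L), this does not depend on the choice of $\eps$. Otherwise
define it as $y(I_1,\eps)+y(I_2,\eps)$, where $I_1,I_2$ are the halves of $I$.

The number of $I$-clusters is at most the number of clusters at level $h'$, plus
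the number of ties present at $h'$ but not throughout $I$. Each of the $O(t)$
possible ties is present during an interval of levels. By Lemma~\ref{cluster} and
(\ref{busy}), there are $O(t\log t)$ variables for each $k$, and $\Ot(t)$ in all.

For any $h\le h'$, let $p(\eps;h,h')$ be the sum of the $y(I,\eps)$ over the
maximal dyadic ranges in $[h,h']$. It is short, and
\begin{equation}\label{add}
p(\eps;h,h'')=p(\eps;h,h')+p(\eps;h',h'')
\end{equation}
follows from $O(\log t)$ definitions. The position of $a_h(X^-)$ in $X$, counted
from $0$, is the value of a short expression $d_h(X^-)$, equal to a bounded
multiple of $u_0$ plus $p(X^-;0,h)$. Define $d_h(X^+)$ likewise, with value $|X|$
minus the position of $a_h(X^+)$.

\medskip\noindent
{\em Step 2: variables for blocks and stacks.}
For a name other than that of a seam, define its variable as the sum of those of
its children, or as a multiple of $u_0$ at level 0. By Lemma~\ref{parse} and
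(\ref{busy}), these are $\Ot(t)$ short definitions.

Now let $\Lambda$ be a loop throughout a maximal interval of levels, beginning at
$h_0$. Define $[\Lambda,h_0]$ in the same way. Either $h_0=0$, or $\Lambda$ meets
a tetrahedron that was busy at level $h_0-1$. So there are $O(t\log t)$ such
definitions. For later levels $h$ of the interval, fix one cusp of $\Lambda$, with
inner ends $\eps,\eps'$, and define
\begin{equation}\label{lazy}
[\Lambda,h]=[\Lambda,h_0]+p(\eps;h_0,h)+p(\eps';h_0,h).
\end{equation}
We include a definition (\ref{lazy}) only if its variable is used elsewhere in the
scheme. It is short and calls for no further definition of this kind. These
definitions therefore multiply the size by at most $(\log t)^{O(1)}$.

If $X$ is never long, define $\|X\|=|X|u_0$. Otherwise let $h$ be the last level
at which it is long, and define
\begin{equation}\label{length}
\|X\|=d_h(X^-)+\langle a_h(X^-),a_h(X^+)\rangle_h+d_h(X^+).
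\end{equation}
This is short, as $|X|<100R_{h+1}$. Ordering by level shows that the definitions
are not circular, and all variables have the stated values.

The variable of any block of level $h+1$ equals the sum of those of its children,
by a short derivation. For (\ref{lazy}) this follows from (\ref{add}), and in the
other cases it is the definition. Hence, for marks $x,x'$ of level $h+1$ at
distance $O(R_{h+1})$, there is a short derivation of
\begin{equation}\label{refine}
\langle x,x'\rangle_{h+1}=\langle x,x'\rangle_h.
\end{equation}

\medskip\noindent
{\em Step 3: the cusps.}
For a cusp $J$, written $X=YZ$, let $M_h(J)$ be the sum of the variables of the
level $h$ blocks in its span. If $J$ is a cusp throughout a dyadic range
$I=[h,h']$, consider the identity
\begin{equation}\label{cusp}
M_{h'}(J)=M_h(J)+y(I,Y^+)+y(I,Z^-).
\end{equation}
Two cusps that are adjacent in a tetrahedron idle throughout $I$ give the same
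identity, term by term. Under these adjacencies the cusps form cycles and
$O(\sum_{j\in I}b_j)$ paths.

A cycle is a loop throughout $I$. Its identity has a short derivation from
(\ref{add}) and (\ref{lazy}), which we supply only when it is needed. For paths we
include all the identities; by (\ref{busy}) there are $O(t\log^2t)$ of them. If
$h'=h+1$, the identity follows from (\ref{refine}) and the definition of $y$.
Otherwise it follows from the identities for the two halves of $I$ and the
definition of $y$.

At level 0 all our expressions reduce at once to multiples of $u_0$. Adding
$O(\log t)$ identities (\ref{cusp}) therefore gives, for any cusp at level $h$, a
short derivation of
\begin{equation}\label{span}
M_h(J)=d_h(Y^+)+d_h(Z^-).
\end{equation}

\medskip\noindent
{\em Step 4: the stack equations.}
Let $X=YZ$. We treat the case $|Y|\le|Z|$, the other being symmetric. If $Z$ is
never long, only level 0 is involved and the identity is immediate. Otherwise let
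$m$ be the last level at which $Z$ is long. Let $k$ be the last at which $Y$ is
long, or $0$ if there is none. For $k\le h\le m$ consider
\begin{equation}\label{position}
d_h(X^-)+\langle a_h(X^-),x\rangle_h
=\|Y\|+d_h(Z^-)+\langle a_h(Z^-),x\rangle_h.
\end{equation}
Here $x$ is a mark common to the cores of $X$ and $Z$, within $O(R_{h+1})$ of the
initial end. By (L), changing $x$ adds the same terms to both sides.

We first derive this for $h=k$. If $Y$ is never long, it is an identity at level
0. Otherwise take $x=a_k(Z^-)$. The ends $X^-$ and $Y^-$ are tied at all levels up
to $k$, so $d_k(X^-)$ and $d_k(Y^-)$ are the same expression. The identity now
follows from (\ref{span}) and the definition (\ref{length}) of $\|Y\|$.

To pass from $h$ to $h+1$, take for $x$ a common mark of level $h+1$ and apply
(\ref{add}) and (\ref{refine}) on both sides. After $O(\log t)$ such steps, either
$h=m$ or $Y$ is tiny. In the latter case $X^-$ and $Z^-$ are tied throughout
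$[h,m]$. Their anchors then agree, and $p(X^-;h,m)$ and $p(Z^-;h,m)$ are the same
expression. So (\ref{add}) takes us directly to level $m$.

At level $m$ take $x=a_m(Z^+)=a_m(X^+)$, and add the expression
$d_m(Z^+)=d_m(X^+)$ to both sides. The right side becomes $\|Y\|+\|Z\|$. Since
$|X|\le2|Z|$, the last level at which $X$ is long is $m$ or $m+1$. The left side is
therefore $\|X\|$, after at most one more use of (\ref{add}) and (\ref{refine}).
Each of the $O(t)$ stack equations thus has a short derivation.

\medskip\noindent
{\em Step 5: the Euler characteristic.}
The left side of (\ref{euler}) has the value $\chi(\Sigma)=4$. Eliminate the
variables from it in reverse order. This derives (\ref{euler}) using each
definition once. The multiplier of a definition is the signed number of times its
variable occurs in the full expansion. It suffices to show that these multipliers
are $t^{O(1)}$.

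For a name $\nu$ of level $h$, let $N(\nu)$ count the blocks with that name, a
block in $X$ having sign $e(X)$. This is the alternating count of the set $\Theta$
of their first cells. By (L), transport can leave $\Theta$ only within $O(R_h)$ of
a junction or an end. By Lemma~\ref{parse}(1), there are $t^{O(1)}$ such
incidences. Every cell has $O(t)$ incident cells. So the closure of $\Theta$ adds
$t^{O(1)}$ cells, and both this subcomplex and its complement have $t^{O(1)}$
components. In a pair of spheres, this bounds its Euler characteristic. Hence
$|N(\nu)|\le t^{O(1)}$.

The expansion of $\|X\|$ passes once through every block in $X$, except for the
intermediate seams skipped by (\ref{lazy}). So the multiplier of $[\nu]$ is
$N(\nu)$, or $N(\Lambda,h)-N(\Lambda,h+1)$ in the case of an intermediate seam. The
variables $y$ enter through the definitions (\ref{lazy}) and (\ref{length}), whose
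multipliers we have just bounded. Repeatedly halving a dyadic range produces each
smaller range at most once. So the multipliers of the variables $y$ are $t^{O(1)}$
as well.\qed

\section{Certifying Splittability}

\paragraph{Splitting Certificate.}
\begin{enumerate}
\item From the diagram construct the triangulation $\sT$ of
Theorem~\ref{known}(1).
\item Guess a set $\sigma$ of disk types, and check that it is admissible.
\item Check that $G(\sigma)$ has exactly two components, each containing a vertex
of $L$.
\item Guess an addition scheme of the size allowed by Theorem~\ref{scheme}, with a
variable $\|X\|$ for each directed type of point, arc and disk.
\begin{enumerate}
\item Check its derivations.
\item Check that $\|X\|$ is defined to be $0$ for disk types outside $\sigma$.
\item Check that it contains $\|X\|=\|Y\|+\|Z\|$ for every stack equation, and
that it contains (\ref{euler}).
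\end{enumerate}
\end{enumerate}
The list of stack equations depends only on $\sT$, so the verifier can generate
it.

\paragraph{Proof of Theorem~\ref{link}.}
If $L$ is split, a certificate exists by Lemma~\ref{criterion} and
Theorem~\ref{scheme}.

Suppose that a certificate is accepted. Assign to each disk type the sum of the
values of its two variables. This is a nonnegative integer vector supported in
$\sigma$. The identities for stacks of arcs give the matching equations. Together
with those for stacks of points, they show that the left side of (\ref{euler}) is
the Euler characteristic of this vector, which is therefore positive. By
Lemma~\ref{criterion}, $L$ is split.

Since $t=O(n)$, each step takes time $\Ot(n)$ on a random access machine.
Nondeterministic time $\Ot(n)$ is the same for random access machines and for
multitape Turing machines \cite{GS}.\qed

\section{Certifying Unknottedness}

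\paragraph{Proof of Theorem~\ref{knot}.}
We use a standard reduction. Check that the diagram represents a knot $K$. Draw a
parallel copy $K'$ beside it, and insert full twists to cancel the writhe, so that
$K'$ is a longitude of $K$. The new diagram has at most $6n$ crossings and is
produced in time $\Ot(n)$.

If $K$ is trivial, then $K\cup K'$ is the two-component unlink, which is split.
Conversely, if $K\cup K'$ is split, then $K'$ lies in a ball disjoint from $K$. The
longitude is then null-homotopic in the complement of $K$, and $K$ is trivial by
Dehn's lemma. Now apply Theorem~\ref{link}.\qed

\section{Conclusion}

Theorems~\ref{knot} and~\ref{link} determine the exponent of the nondeterministic
time for unknotting and splitting. We have not removed the logarithmic factor, nor
tried to minimize its degree. The proof starts from a given sphere, so it does not
say how to find a certificate. Whether unknottedness can be decided
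deterministically in nearly linear time is not settled here.

It is also natural to ask for nearly linear verification of knottedness, or of an
upper bound on the genus. Both lemmas of Section~\ref{par} use the planarity of the
surface, and higher genus would require a replacement for them.

\end{document}
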